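\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lf}{lt}
\DeclareMathOperator{\rt}{rt}
\newcommand{\cell}[1]{\langle #1\rangle}
\newcommand{\cycle}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\hcycle}[1]{[\![#1]\!]}
\newcommand{\newterm}[1]{\textbf{#1}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title[The calculus of quadratic monomial algebras]
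{The Tamarkin--Tsygan calculus of graded quadratic monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaparro, Schroll, Solotar and Su\'arez-\'Alvarez computed the
Tamarkin--Tsygan calculus of gentle algebras. We compute it for all graded
quadratic monomial algebras, of finite or infinite dimension, over any
field. The cochain complex splits into blocks governed by finite bipartite
graphs. This gives a basis of the cohomology with explicit coordinates, in
which we determine the cup product, the cap product and the Gerstenhaber
bracket. The nilradical of the cohomology ring has square zero, whereas the
Lie structure is large: it contains the positive Witt algebra as soon as it
is infinite dimensional, and it either has polynomial growth or contains a
free Lie algebra on two generators. We also answer a question of the four
authors on the growth of Hochschild homology.
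\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an associative algebra over a field $\kk$. Its Hochschild
cohomology $\HH^*(A)=\operatorname{Ext}^*_{A^e}(A,A)$ carries the cup product
and the Gerstenhaber bracket. Its Hochschild homology
$\HH_*(A)=\operatorname{Tor}_*^{A^e}(A,A)$ carries the Connes differential,
and the cap product links the two. These data form the Tamarkin--Tsygan
calculus of $A$, a derived invariant by \cite{AK}. It is known in full for
few families of algebras.

Chaparro, Schroll, Solotar and Su\'arez-\'Alvarez \cite{CSSS} determined the
calculus of every gentle algebra. Gentle algebras are quadratic monomial
algebras in which a relation, or a non-zero path, can be prolonged in at most
one way at each end. This uniqueness is used throughout their calculation of
the cohomology and of the products, and their introduction regards the
calculus of a general quadratic monomial algebra as combinatorially out of
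reach. In this article we compute that calculus, and we allow the arrows to
have arbitrary integer degrees.

Several parts of the picture were known. Opper \cite{Op} obtained the
Gerstenhaber algebra of graded gentle algebras. Bian, Schroll, Solotar, Wang
and Wen \cite{BSSWW} did so for graded skew-gentle algebras, which are in
general not monomial and are not treated here. Cup products and brackets have
been studied for algebras with radical square zero \cite{Ci,SF}, for
quadratic string algebras \cite{Bu,RR1} and for a family of local algebras
\cite{INT}. For finite dimensional monomial algebras, the cohomology ring
modulo nilpotence is described in \cite{GSS}, and products in positive
degrees vanish in the triangular case \cite{ALOS}. For ungraded quadratic
monomial algebras the homology is due to Sk\"oldberg \cite{Sk}, the Connes
differential is in \cite{CSSS}, and a bracket on cochains is available from
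\cite{Bu,RR2,BL}.

The closest work on the cohomology is O'Keeffe's note \cite{OK}. It describes
a calculation of the cohomology groups of ungraded quadratic monomial
algebras, and announces a paper with Sk\"oldberg on the ring structure. We
have not seen the announced paper, and we claim no priority for the ungraded
cases of Theorems~\ref{thm:basis} and~\ref{thm:cup}. Our contribution is the
calculus as a whole, in the graded setting, together with the structure
theorem for the Lie algebra. Here is a list of what we prove.
\begin{itemize}
\item Theorem~\ref{thm:basis} gives a basis of $\HH^*(A)$ in terms of
components and cycles of bipartite graphs, and the coordinates of any
cocycle in this basis.
\item Theorem~\ref{thm:homology} extends the known description of $\HH_*(A)$
and of the Connes differential to the graded case.
\item Theorems~\ref{thm:cup} and~\ref{thm:cap} give all cup and cap products
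of basis elements.
\item Theorem~\ref{thm:bracket} determines the Gerstenhaber bracket. Its
structure constants are signed counts of substitutions of paths.
\item Theorem~\ref{thm:lie} says when $\HH^*(A)$ contains the positive Witt
algebra and when it contains a free Lie algebra.
\item For finite dimensional $A$, Corollary~\ref{coro:fd} shows that Happel's
question has a positive answer, and that $\HH^*(A)$ is finitely generated
exactly when $A$ is Gorenstein. Corollary~\ref{coro:growth} settles the
question on growth left open in \cite[Chapter~4]{CSSS}.
\end{itemize}

What replaces gentleness is the following observation. A path of length two
is either a relation or non-zero, and never both. The differential can
therefore prolong a pair of parallel paths at most once at each end, however
many ways there are of doing so.

\medskip
\noindent\textbf{Conventions:} Paths are words in the arrows. We write $|w|$
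for the length of $w$, and $\lf(w)$ and $\rt(w)$ for the leftmost and
rightmost letters of a non-trivial path. The letter $e$ denotes the trivial
path at the vertex dictated by the context. Signs are compared in $\kk$.

\section{Quadratic monomial algebras and the Tamarkin--Tsygan calculus}

\subsection{Quadratic monomial algebras}

We fix a finite connected quiver $Q$ with at least one arrow, a function
$\deg\colon Q_1\to\mathbb Z$, extended additively to paths, and a set
$\Gamma_2$ of paths of length $2$. We put $A=\kk Q/(\Gamma_2)$ and
$E=\kk Q_0$. Let $\Gamma$ be the set of paths all of whose subpaths of length
$2$ are in $\Gamma_2$, and $\Gamma_m$ its subset of paths of length $m$. Let
$\cB$ be the set of paths with no subpath in $\Gamma_2$; it is a basis of
$A$. Vertices and arrows lie in both $\Gamma$ and $\cB$, and a path of length
$2$ lies in exactly one of them.

Let $w=c_1\cdots c_l$ be a cycle, with $l\geq1$ and indices read modulo $l$.
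We put $\rot w=c_2\cdots c_lc_1$. The \newterm{period} of $w$ is the least
$r\geq1$ with $\rot^rw=w$, the cycle is \newterm{primitive} if $r=l$, and its
\newterm{circuit} is the set of its rotations. As in \cite{CSSS}, $w$ is
\newterm{complete} if $w^2\in\Gamma$ and \newterm{cocomplete} if
$w^2\in\cB$. We call cycles of these two kinds \newterm{pure}.

A complete cycle $w$ is \newterm{isolated} if for all $i$ and all arrows $a$
and $b$
\[
 c_ia\in\Gamma\implies a=c_{i+1},\qquad bc_{i+1}\in\Gamma\implies b=c_i .
\]
Then $c_1,\dots,c_r$ are distinct, and a path in $\Gamma$ containing one of
them is a subpath of a power of $w$. Isolated cocomplete cycles are defined
in the same way, using $\cB$.

\subsection{The calculus}

We work with the reduced bar resolution $\mathbf B$ of $A$ relative to $E$.
It is generated in degree $m$ by the tensors $[w_1|\cdots|w_m]$ of composable
non-trivial paths in $\cB$. For cochains $f$ and $g$ with $m$ and $n$
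arguments, the operations are
\begin{gather*}
 (f\smile g)[a_1|\cdots|a_{m+n}]=f[a_1|\cdots|a_m]\,g[a_{m+1}|\cdots|a_{m+n}],\\
 a_0[a_1|\cdots|a_k]\frown f=a_0f[a_1|\cdots|a_m]\,[a_{m+1}|\cdots|a_k],\\
 f\circ g=\sum_{i=1}^m(-1)^{(i-1)(n-1)}f\circ_ig,\qquad
 [f,g]=f\circ g-(-1)^{(m-1)(n-1)}g\circ f,\\
 B(a_0[a_1|\cdots|a_k])=\sum_{i=0}^k(-1)^{ik}\,
 1[a_i|\cdots|a_k|a_0|\cdots|a_{i-1}].
\end{gather*}
Here $f\circ_ig$ substitutes $g$ in the $i$th argument of $f$. In these
formulas, and in the differentials, one inserts the Koszul sign with respect
to $\deg$ whenever two symbols change places. Thus $\HH^*(A)$ and $\HH_*(A)$
are bigraded. The word \emph{degree} will refer to the (co)homological
degree. When $\deg=0$ this is the usual calculus; the cap product of
\cite{CSSS} differs from ours by the sign $(-1)^{(k+m)m}$.

The minimal bimodule resolution $\cR$ of $A$ has
$\cR_m=A\otimes_E\kk\Gamma_m\otimes_EA$ and
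\[
 d(1\otimes c_1\cdots c_m\otimes1)
 =c_1\otimes c_2\cdots c_m\otimes1+(-1)^m\,1\otimes c_1\cdots c_{m-1}\otimes c_m;
\]
see \cite{Ba,Sk}. It embeds in $\mathbf B$ by the chain map
$F(1\otimes c_1\cdots c_m\otimes1)=[c_1|\cdots|c_m]$. We use a retraction of
the kind constructed in \cite{Bu,RR2}. Let $G_0$ be the identity and let
$G_1[w]=\sum_{w=w'cw''}w'\otimes c\otimes w''$, with $c$ an arrow. For
$m\geq2$ let
\[
 G_m[w'c_1|c_2|\cdots|c_{m-1}|c_mw'']=w'\otimes c_1\cdots c_m\otimes w''
 \quad\text{if } c_1\cdots c_m\in\Gamma_m,
\]
and let $G_m$ vanish on all other generators.

\begin{lemma}
The map $G\colon\mathbf B\to\cR$ is a morphism of complexes of bimodules,
and $GF$ is the identity.
\end{lemma}

\begin{proof}
The second claim is clear, and $dG_1=G_0d$ because the sum telescopes. For
$m=2$, the element $w_1G_1[w_2]-G_1[w_1w_2]+G_1[w_1]w_2$ vanishes if
$w_1w_2\neq0$ in $A$, and otherwise reduces to the two terms of
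$dG_2[w_1|w_2]$.

Let $m\geq3$, and say that the $i$th gap of $[w_1|\cdots|w_m]$ is non-zero if
$w_iw_{i+1}\neq0$. The maps $G_m$ and $G_{m-1}$ kill tensors with a non-zero
gap, and each face removes one gap. So there is nothing to prove if two gaps
are non-zero. Suppose only the $i$th is. If $1<i<m-1$, the face removing it
has an interior entry which is not an arrow, and is killed. If $i=1$ or
$i=m-1$, the two faces removing it have opposite images. Finally, suppose all
gaps are zero. Only the two outer faces survive, and their images vanish
unless $w_2,\dots,w_{m-1}$ are arrows. In that case these images are the two
terms of $dG_m[w_1|\cdots|w_m]$.
\end{proof}

\section{Hochschild cohomology}

A \newterm{pair} is an element $p=(\gamma,\alpha)$ of $\Gamma\times\cB$ whose
components are parallel. Its \newterm{type} is $(|\gamma|,|\alpha|)$, its
degree is $|\gamma|$, and $\deg p=\deg\alpha-\deg\gamma$. We identify $p$
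with the cochain that maps $\gamma$ to $\alpha$ and the other elements of
$\Gamma$ to zero. The pairs form a basis of the complex
$K=\operatorname{Hom}_{A^e}(\cR,A)$. We write $y_p$ for the coefficient of
$p$ in a cochain $y$, and a symbol $(\gamma,\alpha)$ which is not a pair
stands for $0$.

Restriction along $F$ makes $K$ a differential graded algebra. For
$p=(\gamma,\alpha)$ and $q=(\delta,\beta)$ we have
\begin{equation}\label{eq:product}
 pq=(-1)^{\deg q\deg\gamma}(\gamma\delta,\alpha\beta),\qquad
 dp=\tau p-(-1)^{|\gamma|}p\tau,
\end{equation}
where $\theta_c=(c,c)$ and $\tau=\sum_{c\in Q_1}\theta_c$. Exchanging
$\Gamma$ with $\cB$, and the two components of each pair, preserves all this
up to signs. We will therefore give arguments in which signs play no role for
only one of the two kinds of pure cycles.

\subsection{The decomposition into blocks}

For a pair $p$ we put
\[
 L(p)=\{b\in Q_1:\theta_bp\neq0\},\qquad R(p)=\{a\in Q_1:p\theta_a\neq0\}.
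\]
The pair is \newterm{closed} if both sets are empty, and it is then a
cocycle. It is \newterm{left tied} if its components are non-trivial and have
the same leftmost letter. This forces $L(p)=\varnothing$. \newterm{Right
tied} pairs are defined symmetrically. A \newterm{core} is a pair, not of the
form $(e,e)$, which is tied on neither side. Pairs are sorted in this way in
\cite{RR1}, and cores are the reduced cochains of \cite{BL}.

To a core $p$ of degree $m$ we attach a bipartite graph $X_p$. Its vertex set
is the disjoint union $L(p)\sqcup R(p)$, and $b\in L(p)$ is joined to
$a\in R(p)$ when $\theta_bp\theta_a\neq0$. Explicitly:
\begin{itemize}
\item if both components of $p$ are non-trivial, $X_p$ is complete bipartite;
\item if $p=(\gamma,e)$, then $b$ is joined to $a$ exactly when $ba\in\cB$;
\item if $p=(e,\alpha)$, then $b$ is joined to $a$ exactly when
$ba\in\Gamma$.
\end{itemize}
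The \newterm{cells} of $p$ are $p$ itself and the cochains
\[
 \cell{b|p}=\theta_bp,\qquad \cell{p|a}=-(-1)^mp\theta_a,\qquad
 \cell{b|p|a}=(-1)^m\theta_bp\theta_a
\]
indexed by the vertices and edges of $X_p$. Each is a pair up to sign. As
$\theta_b\theta_a=0$ for all $a$ and $b$, the edge cells are cocycles and
\begin{equation}\label{eq:cells}
\begin{gathered}
 dp=\sum_b\cell{b|p}+\sum_a\cell{p|a},\\
 d\cell{b|p}=\sum_a\cell{b|p|a},\qquad d\cell{p|a}=-\sum_b\cell{b|p|a}.
\end{gathered}
\end{equation}
If $Z$ is a union of connected components of $X_p$, the sum $\cell{p;Z}$ of
the cells of its vertices is thus a cocycle.

We put $p(w)=(w,e)$ for a complete cycle $w$ and $p(w)=(e,w)$ for a
cocomplete one. The cores not of these forms are \newterm{ordinary}. If $w$
is pure and $c=\lf(w)$, then
\begin{equation}\label{eq:glue}
 p(w)\theta_c=(-1)^{\deg w\deg c}\,\theta_c\,p(\rot w).
\end{equation}

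\begin{lemma}\label{lemma:cells}
Up to sign, every pair not of the form $(e,e)$ or $\theta_c$ is a cell of a
core. It is so in exactly one way, except for the pairs \eqref{eq:glue},
which are cells in exactly the two ways displayed.
\end{lemma}

\begin{proof}
Let $q$ be such a pair. If $q$ is not tied, it is a core, and it is no other
cell. If $q$ is tied on one side only, say the left, then $q=\pm\theta_bp$
for a unique arrow $b$ and pair $p$. Now $p$ is not left tied because
$\theta_bp\neq0$, it is not right tied because $q$ is not, and $p\neq(e,e)$.
So $p$ is a core.

Suppose that $q$ is tied on both sides. If both components have length at
least $2$, then $q=\pm\theta_bp\theta_a$ in a unique way, and $p$ is a core
because this product is not zero. Removing only one of the two letters leaves
a tied pair, so $q$ is not a vertex cell. Otherwise one component is an arrow
$c$ and the other is $wc$, with $w$ a cycle and $\lf(w)=c$. Then $w$ is pure
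and $q$ is not an edge cell. Removing $c$ on the right or on the left gives
the two expressions \eqref{eq:glue}.
\end{proof}

By the lemma and \eqref{eq:cells}, $K$ is the direct sum of the following
finite dimensional subcomplexes, which we call its \newterm{blocks}:
\begin{itemize}
\item the span $K_Q$ of the pairs $(e,e)$ and $\theta_c$;
\item for each ordinary core $p$, the span $K_p$ of its cells;
\item for the circuit of each pure cycle $w$, the span $K_w$ of the cells of
all the cores $p(\rot^iw)$.
\end{itemize}

\subsection{The cohomology of the blocks}

The block $K_Q$ is the cochain complex of the graph underlying $Q$. Fix a
spanning tree $T$ of $Q$. The cohomology of $K_Q$ has as a basis
$\one=\sum_e(e,e)$ and the $\theta_c$ with $c\notin T$. The coordinate of a
$1$-cocycle at $\theta_c$ is the signed sum of its coefficients around the
cycle that $c$ closes in $T$.

For each core $p$ we fix a spanning forest $T_p$ of $X_p$. If $p$ is ordinary
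and not closed, we also fix a component $Z_p$ of $X_p$.

\begin{proposition}\label{prop:ordinary}
Let $p$ be an ordinary core. If $p$ is closed, then $K_p=\kk p$. If not, the
cohomology of $K_p$ has as a basis the cocycles $\cell{p;Z}$, with
$Z\neq Z_p$ a component of $X_p$, and the cells of the edges outside $T_p$.

The coordinate of a cocycle $\sum_Zx_Z\cell{p;Z}$ at $\cell{p;Z}$ is
$x_Z-x_{Z_p}$. The coordinate of a combination of edge cells at an edge
outside $T_p$ is the alternating sum of its coefficients around the cycle
which that edge closes in $T_p$, starting from that edge.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:cells} and \eqref{eq:cells}, $K_p$ is a shift of the
augmented cochain complex of the graph $X_p$, with all edges oriented from
$R(p)$ to $L(p)$. The statement is the usual description of the reduced
cohomology of a graph.
\end{proof}

Now let $w=c_1\cdots c_l$ be pure of period $r$, and let $m$ be the degree of
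$p(w)$. Thus $m=l$ if $w$ is complete and $m=0$ otherwise. We call $w$
\newterm{even} if $(-1)^{m+\deg w}=1$ in $\kk$. For $0\leq i\leq r$ we put
\[
 p_i=p(\rot^iw),\qquad \eta_i=(-1)^{im+\deg w\deg(c_1\cdots c_i)},\qquad
 s_i=\eta_i\theta_{c_i}p_i,
\]
and we define
\[
 s(w)=s_0,\qquad \cycle w=\sum_{i=0}^{r-1}\eta_ip_i .
\]
Writing $w$ as a power of $c_1\cdots c_r$, one sees that
$\eta_r=(-1)^{m+\deg w}$. The vertices $c_i\in L(p_i)$ and
$c_{i+1}\in R(p_i)$ meet no edge, because their cells are tied on both sides.
Let $X_i^\circ$ be the graph obtained from $X_{p_i}$ by deleting these two
vertices. The cycle $w$ is isolated exactly when all the $X_i^\circ$ are
empty. From \eqref{eq:glue} we get
\begin{equation}\label{eq:circle}
 d(\eta_ip_i)=s_i-s_{i+1}+\eta_i\cell{p_i;X_i^\circ}\quad(0\leq i<r),
 \qquad s_r=\eta_rs_0 .
\end{equation}

We choose a \newterm{representative} in each pure circuit, in such a way that
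powers of representatives are representatives. For a non-isolated
representative $w$ we arrange that $X_0^\circ\neq\varnothing$, and we fix a
component $Z_w$ of $X_0^\circ$.

\begin{proposition}\label{prop:pure}
Let $w$ be a representative.
\begin{enumerate}
\item Let $w$ be isolated. If $w$ is not even, $K_w$ is exact. If $w$ is
even, the cohomology of $K_w$ has basis $\cycle w$, $s(w)$, and every $s_i$
is cohomologous to $s(w)$.
\item Let $w$ be non-isolated. The cohomology of $K_w$ has as a basis $s(w)$,
the cocycles $\cell{p_i;Z}$ with $0\leq i<r$, $Z$ a component of $X_i^\circ$
and $(i,Z)\neq(0,Z_w)$, and the cells of the edges outside the forests
$T_{p_i}$.
\end{enumerate}
In \textup{(ii)} the coordinates at edges are found as in
Proposition~\ref{prop:ordinary}. For a cocycle
$\sum_{i<r}x_is_i+\sum_{i,Z}x_{i,Z}\cell{p_i;Z}$, put
$\mu_i=x_{0,Z_w}+x_1+\dots+x_i$. Its coordinate at $s(w)$ is
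$x_0-\mu_0+\eta_r\mu_{r-1}$, and its coordinate at $\cell{p_i;Z}$ is
$x_{i,Z}-\eta_i\mu_i$.
\end{proposition}

\begin{proof}
In degrees greater than $m$, the complex $K_w$ is the direct sum of the span
of the cocycles $s_0,\dots,s_{r-1}$ and of the shifted cochain complexes of
the graphs $X_i^\circ$. This gives the cohomology in degree $m+2$. It also
shows that the $s_i$ and the $\cell{p_i;Z}$ form a basis of the cocycles of
degree $m+1$. Part (i) now follows from \eqref{eq:circle}.

In case (ii), the coefficients of $\cell{p_0;Z_w},s_1,\dots,s_{r-1}$ in
$d\sum_i\mu_i\eta_ip_i$ are $\mu_0,\mu_1-\mu_0,\dots,\mu_{r-1}-\mu_{r-2}$.
Hence $d$ is injective in degree $m$, and there is exactly one coboundary
whose subtraction from a given cocycle makes these $r$ coefficients vanish.
Subtracting it gives the stated coordinates.
\end{proof}

Adding up the blocks, we obtain the following description.

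\begin{theorem}\label{thm:basis}
The classes of the following cocycles form a basis of $\HH^*(A)$:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $\one$;
\item $\cycle w$, for each representative $w$ which is isolated and even;
\item $\theta_c$, for each arrow $c\notin T$;
\item the closed cores;
\item $s(w)$, for each representative $w$ which is even or non-isolated;
\item $\cell{b|p|a}$, for each core $p$ and each edge $(b,a)$ of $X_p$
outside $T_p$;
\item the cocycles $\cell{p;Z}$ listed in Propositions~\ref{prop:ordinary}
and~\ref{prop:pure}.
\end{enumerate}
The coordinates of a cocycle are given, block by block, by the rules above.
\qed
\end{theorem}

\begin{remark}
If $A$ is gentle, all pure cycles are isolated, and $L(p)$ and $R(p)$ have at
most one element for every core $p$. For ordinary $p$ the graph $X_p$ is then
empty, a point or an edge. Indeed, if $b\gamma$, $\gamma a$ and $ba$ are all
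in $\Gamma$, then $a=\lf(\gamma)$ and $\gamma$ is complete. The families (H6)
and (H7) disappear, and we recover the bases of \cite{CSSS,Op}.

In general every finite bipartite graph occurs. Take a $2$-cycle $gh$ through
two vertices, based at $e$. For the vertices $b$ and $a$ on the two sides of
the graph, add arrows between $e$ and new vertices so that $bg$ and $ha$ are
paths. Take as relations $gh$, all $bg$, all $ha$, and the paths $ba$ for
which $b$ and $a$ are not adjacent. Then $X_{(gh,e)}$ is the given graph.
\end{remark}

\section{Hochschild homology and the Connes boundary map}

For $\deg=0$ the results of this section are in \cite{Sk} and
\cite[Chapter~4]{CSSS}, and we use the decomposition by circuits found there.
The complex $A\otimes_{A^e}\cR$ has as a basis the \newterm{chains}
$(\alpha,\gamma)\in\cB\times\Gamma$ with $\alpha\gamma$ a cycle or a vertex.
If $\gamma=b\gamma''=\gamma'a$ with $a$ and $b$ arrows, then
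\[
 \partial(\alpha,\gamma)=(\alpha b,\gamma'')
 +(-1)^{|\gamma|+\deg a\deg(\alpha\gamma')}(a\alpha,\gamma').
\]
For a pure cycle $w=c_1\cdots c_l$ of period $r$ we define two chains:
\[
\begin{array}{lll}
 t(w)=(c_1,c_2\cdots c_l),& n(w)=(e,w)&\text{if $w$ is complete},\\[2pt]
 t(w)=(w,e),& n(w)=(c_1\cdots c_{l-1},c_l)&\text{if $w$ is cocomplete}.
\end{array}
\]
For a loop the two lines agree. We also put $t(e)=(e,e)$, and $t(w)=0$ if $w$
is a cycle which is not pure. For $0\leq i\leq l$ let $\varepsilon_i(w)$ be
the sign $(-1)^{\deg(c_1\cdots c_i)\deg(c_{i+1}\cdots c_l)}$, multiplied by
$(-1)^{i(l-1)}$ if $w$ is complete. Then
$\varepsilon_{i+j}(w)=\varepsilon_i(w)\varepsilon_j(\rot^iw)$. We call $w$
\newterm{orientable} if $\varepsilon_r(w)=1$ in $\kk$, which is always so
when $w$ is primitive. For orientable $w$ we put
\[
 \hcycle w=\sum_{i=0}^{r-1}\varepsilon_i(w)\,n(\rot^iw).
\]

\begin{theorem}\label{thm:homology}
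A basis of $\HH_*(A)$ is given by the classes $t(e)$, one for each vertex,
and the classes $t(w)$ and $\hcycle w$, with $w$ an orientable
representative. For pure $w$ we have $t(\rot^iw)=\varepsilon_i(w)t(w)$ in
homology, and this class vanishes if $w$ is not orientable. The Connes map is
given by
\[
 B\,t(e)=0,\qquad B\hcycle w=0,\qquad B\,t(w)=\tfrac lr\hcycle w .
\]
\end{theorem}

\begin{proof}
The complex is a direct sum indexed by the vertices and the circuits,
according to the value of $\alpha\gamma$. A vertex contributes $t(e)$. The
summand of a pure cycle $w$ has basis $t(\rot^iw)$, $n(\rot^iw)$ with
$0\leq i<r$. For each rotation $v$ of $w$ we have
$\partial n(\rot v)=t(\rot v)-\varepsilon_1(v)t(v)$, which gives the stated
homology.

Consider a circuit which is not pure and contains $\alpha\gamma$ for some
chain $(\alpha,\gamma)$. Label each gap between cyclically consecutive
letters by $\Gamma$ or $\cB$, according to the set that contains their
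product. The gaps inside $\alpha$ have label $\cB$, those inside $\gamma$
have label $\Gamma$, and both labels occur. So each label fills an interval,
and the circuit contains a unique cycle $\beta x\delta y$ with $x$ and $y$
arrows, $x\delta y\in\Gamma$ and $y\beta x\in\cB$. Its chains are
\[
 (\beta,x\delta y),\qquad(\beta x,\delta y),\quad(y\beta,x\delta),
 \qquad(y\beta x,\delta).
\]
The summand has dimensions $1,2,1$ and both its differentials are non-zero,
so it is exact.

The maps $F$, $G$ and $B$ preserve the decomposition. Hence $B$ kills $t(e)$
and $\hcycle w$, which lie in the top degree of their summands. The image of
$t(w)$ under $GBF$ is $\sum_{i=0}^{l-1}\varepsilon_i(w)n(\rot^iw)$. This is
the formula for $B$ when $w$ is complete, and the formula for $G_1[w]$ when
$w$ is cocomplete. For orientable $w$ the sum equals $\frac lr\hcycle w$.
\end{proof}

\section{The cup and cap products}

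\subsection{The cup product}

The calculation rests on a lemma about the place where two pairs meet.

\begin{lemma}\label{lemma:junction}
Let $p=(\gamma,\alpha)$ and $q=(\delta,\beta)$ be pairs, not of the form
$(e,e)$, with $pq\neq0$.
\begin{enumerate}
\item Suppose that $\alpha$ and $\beta$ are trivial, or that $\gamma$ and
$\delta$ are. Then $R(p)\neq\varnothing$, and $L(q)$ contains the rightmost
letter of the non-trivial component of $p$.
\item In all other cases, either there is an $a\in R(p)$ with
$\theta_bp\theta_a\neq0$ for all $b\in L(pq)$, or there is a $b\in L(q)$ with
$\theta_bq\theta_a\neq0$ for all $a\in R(pq)$.
\end{enumerate}
In particular, the product of two closed pairs is zero in $K$.
\end{lemma}

\begin{proof}
Part (i) is immediate. In (ii), either $\gamma$ and $\beta$ are both
non-trivial or $\alpha$ and $\delta$ are, and by symmetry we assume the
former. Put $g=\rt(\gamma)$ and $h=\lf(\beta)$. If $gh\in\Gamma$, then
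$(\gamma h,\alpha h)$ is a pair, and so is $(b\gamma h,b\alpha h)$ for each
$b\in L(pq)$. If $gh\in\cB$, then $(g\delta,g\beta)$ is a pair, and so is
$(g\delta a,g\beta a)$ for each $a\in R(pq)$.
\end{proof}

Let $\cN\subseteq\HH^*(A)$ be the span of the classes (H3)--(H7).

\begin{proposition}\label{prop:square}
We have $\cN\smile\cN=0$.
\end{proposition}

\begin{proof}
The cocycles (H3)--(H6) are closed pairs up to sign, so the product of two of
them is zero. For a function $\lambda\colon Q_1\to\kk$ put
$\theta_\lambda=\sum_c\lambda(c)\theta_c$. Two cocycles in (H7) can be
written as
\[
 z=\cell{p;Z}=\theta_\lambda p-(-1)^mp\theta_\rho,\qquad
 z'=\cell{q;Z'}=\theta_{\lambda'}q-(-1)^nq\theta_{\rho'}.
\]
Here $m$ and $n$ are the degrees of $p$ and $q$. We have $\lambda(b)=\rho(a)$
for each edge $(b,a)$ of $X_p$, and $\lambda'(b)=\rho'(a)$ for each edge of
$X_q$.

Let first $y$ be a closed pair, so that $yz'=\pm yq\theta_{\rho'}$. If
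$yq\neq0$, the second alternative of Lemma~\ref{lemma:junction}(ii) must hold
for $y$ and $q$. So $\rho'$ takes a constant value $\kappa$ on $R(yq)$, and
$yq\theta_{\rho'}=\kappa\,yq\tau=\pm\kappa\,d(yq)$.

By graded commutativity it remains to consider $zz'$. The conditions on edges
give $\theta_\lambda p\theta_{\lambda'}=\tau p\theta_{\rho\lambda'}$ and
$\theta_\rho q\theta_{\rho'}=\theta_{\rho\lambda'}q\tau$. Since
$\theta_\rho\theta_{\lambda'}=0$, we obtain
\[
 zz'=d(p\theta_{\rho\lambda'}q)-(-1)^n\theta_\lambda pq\theta_{\rho'} .
\]
For any functions $\varphi$ and $\psi$, the cochains
$\theta_\varphi pq\tau=\pm d(\theta_\varphi pq)$ and
$\tau pq\theta_\psi=d(pq\theta_\psi)$ are coboundaries. It is thus enough to
find $\varphi$ and $\psi$ such that
\[
 \lambda(b)\rho'(a)=\varphi(b)+\psi(a)
 \quad\text{whenever }\theta_bpq\theta_a\neq0 .
\]
We may assume $pq\neq0$. In case (ii) of Lemma~\ref{lemma:junction}, either
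$\lambda$ is constant on $L(pq)$ or $\rho'$ is constant on $R(pq)$, and we
are done.

In case (i) we assume by symmetry that $p=(\gamma,e)$ and $q=(\delta,e)$. Put
$g=\rt(\gamma)\in L(q)$ and $\kappa=\lambda'(g)$, and let
$\theta_bpq\theta_a\neq0$. If $ga\in\cB$, then $(g,a)$ is an edge of $X_q$,
so $\rho'(a)=\kappa$. If $ga\in\Gamma$, then $(b,a)$ is an edge of $X_p$, so
$\lambda(b)=\rho(a)$. In both cases
$\lambda(b)\rho'(a)=\kappa\lambda(b)+\rho(a)(\rho'(a)-\kappa)$, which has the
required form.
\end{proof}

We turn to the classes (H2). For a primitive isolated representative $u$, let
$K(u)$ be the sum of the blocks $K_{u^k}$ with $k\geq1$. We state the next
lemma for complete cycles; the symmetric statement holds for cocomplete ones.

\begin{lemma}\label{lemma:isolated}
Let $u$ be a primitive isolated complete representative.
\begin{enumerate}
\item If $p=(\gamma,\alpha)$ is an ordinary core and $\gamma$ contains an
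arrow of $u$, then $K_p$ is exact.
\item Let $y$ be a cocycle of degree at least $2$ such that the first
component of each of its terms contains an arrow of $u$. Then $y$ is
cohomologous to its component in $K(u)$.
\item If $u$ is a loop at $e$ and $Q$ has another arrow, no pair $(e,\alpha)$
is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are unique arrows $b$ and $a$ with $b\gamma,\gamma a\in\Gamma$. If
$\alpha$ is non-trivial, then $b\alpha,\alpha a\in\cB$, because $p$ is not
tied and $u$ is isolated. If $\alpha$ is trivial, then $ba\in\cB$, since
otherwise $a=\lf(\gamma)$ and $\gamma$ would be complete. In both cases $X_p$
is a single edge.

(ii) The components of $y$ in the blocks are cocycles. Consider a term of $y$
outside $K(u)$ and outside the exact blocks of (i). It is a cell of a core
$p=(e,\alpha)$, and for reasons of degree it is an edge cell $\cell{b|p|a}$,
with $b$ and $a$ in $u$. This is the only edge at $b$, so the term is a
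multiple of $d\cell{b|p}$.

(iii) If $(e,\alpha)$ is closed, then $u\alpha,\alpha u\notin\cB$, and so
$\lf(\alpha)=\rt(\alpha)=u$. As $Q$ is connected, there is an arrow $a\neq u$
such that $ua$ or $au$ is a path. This path is in $\cB$, and therefore
$\alpha a$ or $a\alpha$ is in $\cB$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:cup}
Suppose that $Q$ is not a single loop. Apart from products with $\one$, and
up to the order of the factors, the only non-zero cup products of basis
elements of $\HH^*(A)$ are
\[
 \cycle v\smile\cycle w=\sigma\cycle{vw},\qquad
 s(v)\smile\cycle w=\sigma\,s(vw),\qquad
 \theta_c\smile\cycle w=s(w).
\]
Here $v$ and $w$ are even cycles which are powers of the same primitive
isolated representative $u$, $c$ is an arrow of $u$, and
$\sigma=(-1)^{\deg v\deg w}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:square} we need only multiply $\cycle w$, with $w$ a
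power of $u$, by a basis cocycle $y$. The arrows of $u$ are distinct, so
\eqref{eq:product} gives $\cycle v\cycle w=\sigma\cycle{vw}$. Likewise
$\theta_c\cycle w$ equals $s_i$ if $c=c_i$, and is zero if $c$ is not in $u$.
Since $s(v)=\theta_{\rt(u)}\cycle v$, this settles the case in which $y$ lies
in $K_Q$ or in $K(u)$. For any other $y$ we must show that $\cycle wy$ is a
coboundary. By symmetry we take $u$ complete.

Suppose the product has degree at least $2$. By
Lemma~\ref{lemma:isolated}(ii) it is enough to see that it has no term in
$K(u)$. The pairs in $K(u)$ are $(x,e)$ and $(xc,c)$, with $x$ a positive
power of a rotation of $u$ and $c=\lf(x)$. Assume that $p(\rot^iw)q$ is one
of them up to sign, for a term $q$ of $y$. Cancelling $\rot^iw$, we find that
either $q$ lies in $K_Q\oplus K(u)$, or $u$ is a loop and $q=(e,u)$. The
first possibility has been excluded. In the second, $q$ is an ordinary core
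occurring in a basis cocycle, so it is closed. This contradicts
Lemma~\ref{lemma:isolated}(iii).

If the product has degree $1$, then $w=u$ is a loop at a vertex $e$, and $y$
has degree $0$. If $y$ is a closed core, the product vanishes by
Lemma~\ref{lemma:isolated}(iii). Otherwise $y=\cycle x$ with $x$ isolated and
cocomplete. For $|x|\geq2$ the symmetric form of the previous paragraph
applies to $\cycle x\cycle u$. If $x$ is a loop, it is not based at $e$, for
$ux$ could then lie neither in $\Gamma$ nor in $\cB$. So the product is again
zero.
\end{proof}

\begin{remark}\label{rem:loop}
If $Q$ is a single loop $c$, every basis cocycle is a pair $(c^j,c^k)$, and
\eqref{eq:product} is already the multiplication table. In this case $K$, and
hence $\HH^*(A)$, is a finitely generated module over $\kk[\cycle{c^2}]$.
\end{remark}

\subsection{The cap product}

Restricting the cap product along $F$, we find for a chain $(\alpha,x)$ and a
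pair $q=(\gamma,\beta)$ that
\begin{equation}\label{eq:cap}
 (\alpha,x)\frown q=(-1)^{\deg q\deg x}(\alpha\beta,\zeta)
 \quad\text{if $x=\gamma\zeta$ and $\alpha\beta\in\cB$},
\end{equation}
and that the product is zero otherwise. All terms of a basis cocycle have the
same type, which we call the type of the cocycle.

\begin{theorem}\label{thm:cap}
Let $h$ be a basis element of $\HH_*(A)$ and $y\neq\one$ a basis cocycle.
\begin{enumerate}
\item Suppose that $h$ is $t(v)$ or $\hcycle v$ and that $y=\cycle w$, where
$v=u^j$ and $w=u^k$ for a primitive isolated representative
$u=c_1\cdots c_r$. If $u$ is cocomplete, then $t(v)\frown y=t(vw)$ and
$\hcycle v\frown y=\hcycle{vw}$. If $u$ is complete, put
$\sigma=(-1)^{\deg v\deg w}$ and let $e_i$ be the base vertex of $\rot^iu$.
Then
\begin{align*}
 &t(v)\frown y=(-1)^{|w|}\sigma\,t(u^{j-k}),\quad
 \hcycle v\frown y=\sigma\hcycle{u^{j-k}}&&\text{if $j>k$},\\
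 &\hcycle v\frown y=\sigma\sum_{i=0}^{r-1}(-1)^{i+\deg(c_1\cdots c_i)}t(e_i)
 &&\text{if $j=k$},
\end{align*}
and the remaining products have negative degree and vanish.
\end{enumerate}
Outside case \textup{(i)}, $h\frown y=0$ except in the following situations.
\begin{enumerate}[resume]
\item If $y$ has degree $0$, then
$t(e)\frown y=\sum_\alpha y_{(e,\alpha)}\,t(\alpha)$.
\item If $v\in\Gamma$ has period $r$ and $y$ has type $(m,1)$, then
\[
 \hcycle v\frown y=(-1)^{\deg y\deg v}\sum_{i=0}^{r-1}\varepsilon_i(v)
 \sum y_{(\gamma,b)}\,t(b\zeta).
\]
The inner sum is over the factorizations $\rot^iv=\gamma\zeta$ and the arrows
$b$ such that $b\zeta$ is complete or a loop.
\item If $v\in\cB$ has period $r$ and $y$ has degree $1$, write
$\rot^iv=\alpha_ia_i$ with $a_i$ an arrow. Then
\[
 \hcycle v\frown y=\sum_{i=0}^{r-1}(-1)^{\deg y\deg a_i}\varepsilon_i(v)
 \sum_{\beta:\ \alpha_i\beta\in\cB}y_{(a_i,\beta)}\,t(\alpha_i\beta).
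\]
\end{enumerate}
\end{theorem}

\begin{proof}
In (i), each chain in $h$ pairs non-trivially with at most one term of $y$.
Unless $u$ is complete and $j\leq k$, the result is a cycle in the summand of
$u^{j+k}$ or $u^{j-k}$. It is determined by a single coefficient, which we
read from \eqref{eq:cap}. For cocomplete $u$ no signs appear, since $w$ is
even. For complete $u$, the chain $n(v)$ pairs with $p_0$, with sign
$\sigma$. The chain $t(v)$ pairs with $\eta_1p_1$, with sign
$\eta_1(-1)^{\deg w(\deg v-\deg c_1)}=(-1)^{|w|}\sigma$. For $j=k$ we use
that $\varepsilon_i(w)\eta_i=(-1)^{i+\deg(c_1\cdots c_i)}$.

Assume from now on that we are not in case (i). The class of a chain
$(\alpha,e)$ is $t(\alpha)$, so (ii) and (iv) follow from \eqref{eq:cap}.
Products of $t(e)$ with classes of positive degree vanish. So let $h$ be
$t(v)$ or $\hcycle v$, and assume that we are not in case (iv) either.

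Let $(\alpha,\gamma\zeta)$ be a term of $h$ and $q=(\gamma,\beta)$ a term of
$y$ such that $\alpha\beta\in\cB$ and $\alpha\beta\zeta$ is pure or trivial.
By Theorem~\ref{thm:homology}, only such terms contribute. Inspection of
Theorem~\ref{thm:basis} shows the following.
\begin{itemize}
\item[(a)] If both components of $q$ have length at least $2$, then $q$ is
closed. Indeed, a disconnected complete bipartite graph has no edges.
\item[(b)] If $q$ has a trivial component and is not closed, or if $L(q)$ and
$R(q)$ are both non-empty, then $y=\cycle w$ with $w$ isolated. In this case
$q=p(x)$ for a rotation $x$ of $w$, and $L(q)=\{\rt(x)\}$,
$R(q)=\{\lf(x)\}$.
\end{itemize}
In (b), the cycles $v$ and $w$ cannot be of the same kind and share an arrow,
for we would be in case (i). We distinguish three cases.

\emph{First case: $v$ is cocomplete and $\alpha$ is non-trivial.} Since (iv)
is excluded, $\gamma$ is trivial. Then $\rt(\alpha)\in L(q)$, and (b) puts us
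in case (i). So this does not occur.

\emph{Second case: $v$ is complete and $h=t(v)$.} Here $\alpha$ is an arrow
$c$ and $v=c\gamma\zeta$. If $\beta$ is trivial, then $c\in L(q)$ and (b)
puts us in case (i). If not, $c\beta\zeta$ must be cocomplete. As
$\zeta c\in\Gamma$, the path $\zeta$ is trivial, and so
$c\in L(q)\cap R(q)$. By (b), $\gamma$ is trivial and
$c=\rt(\beta)=\lf(\beta)$. Thus $v=c$ and $c^2\in\cB$, a contradiction.

\emph{Third case: $v\in\Gamma$ and $h=\hcycle v$.} Here $\alpha$ is trivial
and $\gamma\zeta$ is a rotation of $v$. If $\gamma$ is non-trivial, then
$|v|\geq2$ because (iv) is excluded, and so $v$ is complete. We rule out
three possibilities.
\begin{itemize}
\item If $\beta$ is trivial, then $\gamma$ is not, and $\gamma$ can be
prolonged along $v$. So $q$ is not closed, and (b) puts us in case (i).
\item If $\beta\zeta$ is cocomplete and $\beta$, $\zeta$ are non-trivial,
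then $\zeta$ is an arrow in $L(q)\cap R(q)$. By (b), $\gamma$ is trivial and
$v=\zeta=\rt(\beta)=\lf(\beta)$ is a cocomplete loop. This is case (i) again.
\item If $\zeta$ is trivial and $|\beta|\geq2$, then $\beta$ is cocomplete
and $\gamma$ is complete of length at least $2$. So $q$ is closed by (a),
while $q^2\neq0$. This contradicts Lemma~\ref{lemma:junction}.
\end{itemize}
In the terms that remain, $\beta$ is an arrow and $\beta\zeta$ is complete or
a loop. Their sum is the formula in (iii).
\end{proof}

\subsection{Some consequences}

\begin{corollary}\label{coro:ring}
The nilradical of $\HH^*(A)$ is $\cN$, and its square is zero. The quotient
by $\cN$ is $\kk[x_u]/(x_ux_{u'}:u\neq u')$, with one variable for each
primitive isolated circuit. The algebra $\HH^*(A)$ is finitely generated if
and only if every pure cycle is isolated.
\end{corollary}

\begin{proof}
For a single loop, use Proposition~\ref{prop:square} and
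Remark~\ref{rem:loop}. Otherwise the first two sentences follow from
Theorem~\ref{thm:cup}, with $x_u=\cycle u$ if $u$ is even and
$x_u=\cycle{u^2}$ if not.

The basis elements other than $\one$ span an ideal $J$ of codimension $1$,
and $J^2$ lies in the cohomology of the blocks of isolated cycles. If a
representative $w$ is not isolated, the classes $s(w^k)$ are thus independent
in $J/J^2$, and $\HH^*(A)$ is not finitely generated.

Suppose that all pure cycles are isolated. A path in $\Gamma$ or $\cB$ of
length greater than $|Q_1|$ repeats an arrow, and so contains an isolated
cycle of the corresponding kind. By Lemma~\ref{lemma:isolated}(i), only
finitely many ordinary blocks have non-zero cohomology. Their classes, the
$\theta_c$ and the finitely many $x_u$ generate $\HH^*(A)$.
\end{proof}

Happel asked whether the vanishing of $\HH^m$ for large $m$ forces finite
global dimension. This fails for general algebras \cite{BGMS}.

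\begin{corollary}\label{coro:fd}
Let $A$ be finite dimensional.
\begin{enumerate}
\item $A$ has finite global dimension if and only if $\HH^m(A)=0$ for all
large $m$.
\item $A$ is Gorenstein if and only if $\HH^*(A)$ is a finitely generated
algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider the quiver with set of vertices $Q_1$ and set of arrows $\Gamma_2$.
By \cite[Proposition~5.5]{CSZ}, $A$ has finite global dimension if and only
if this quiver is acyclic, and $A$ is Gorenstein if and only if each of its
components is acyclic or a single oriented cycle. In our terms, the first
condition says that there is no complete cycle, and the second that all
complete cycles are isolated. There are no cocomplete cycles, so (ii) follows
from Corollary~\ref{coro:ring}. If there is no complete cycle, then $\Gamma$
is finite. If $w$ is a complete representative, then $s(w^{2k})$ is a
non-zero class of degree $2k|w|+1$ for every $k\geq1$. This proves (i).
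\end{proof}

By \cite{DGT}, a finite dimensional monomial algebra is Gorenstein exactly
when it satisfies the Snashall--Solberg conditions, which also involve the
Yoneda algebra. Part (ii) shows that in the quadratic case the ring
$\HH^*(A)$ alone decides.

\section{The Gerstenhaber bracket}

\subsection{Computation of the bracket}

We transport the circle product to $K$ by means of $F$ and $G$, as is done
for ungraded algebras in \cite{Bu,RR1,BL}. A \newterm{splicing} of
$p=(\gamma,\alpha)$ with $q=(\delta,\beta)$ is a choice of factorizations
$\gamma=\gamma'c\gamma''$ and $\beta=\beta'c\beta''$, with $c$ an arrow, such
that at least one of $\gamma'$, $\beta'$ is trivial and at least one of
$\gamma''$, $\beta''$ is trivial.

\begin{lemma}\label{lemma:circle}
The cochain $p\circ q:=F^*(G^*p\circ G^*q)$ is the following sum over all
splicings:
\begin{equation}\label{eq:splice}
 p\circ q=\sum(-1)^{|\gamma'|(|\delta|-1)+\deg q\deg\gamma'+\deg p\deg\beta'}
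 (\gamma'\delta\gamma'',\beta'\alpha\beta'').
\end{equation}
\end{lemma}

\begin{proof}
Evaluate $G^*p\circ G^*q$ on the tensor formed by the letters of a path
$x\in\Gamma$. We get one term for each factorization
$x=\gamma'\delta\gamma''$. It has sign
$(-1)^{|\gamma'|(|\delta|-1)+\deg q\deg\gamma'}$, and it is the value of
$G^*p$ on the tensor whose entries are the letters of $\gamma'$, the path
$\beta$, and the letters of $\gamma''$. The map $G$ selects a letter $c$ of
$\beta=\beta'c\beta''$. It allows $\beta'$ to be non-trivial only if $\beta$
is the first entry, and $\beta''$ only if $\beta$ is the last. Finally, $p$
maps $\beta'\otimes\gamma'c\gamma''\otimes\beta''$ to
$(-1)^{\deg p\deg\beta'}\beta'\alpha\beta''$ if $\gamma=\gamma'c\gamma''$,
and to zero otherwise.
\end{proof}

For an arrow $c$, let $\deg_c(\gamma,\alpha)$ be the number of occurrences of
$c$ in $\alpha$ minus their number in $\gamma$. It is constant on each block.

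\begin{theorem}\label{thm:bracket}
Let $y$ and $z$ be basis cocycles of degrees $m$ and $n$. Their Gerstenhaber
bracket is the class of the cocycle
\[
 \sum_{p,q}y_pz_q\bigl(p\circ q-(-1)^{(m-1)(n-1)+\deg y\deg z}q\circ p\bigr),
\]
whose terms are given by \eqref{eq:splice} and whose coordinates are given by
Theorem~\ref{thm:basis}. In particular:
\begin{enumerate}
\item $[\theta_c,z]=\deg_c(z)\,z$ for every arrow $c$.
\item If both entries of the types of $y$ and $z$ are at least $2$, then $y$
and $z$ are, up to sign, closed pairs $p$ and $q$. The cochain $p\circ q$ has
at most two terms, $\pm(\gamma'\delta,\alpha\beta'')$ when $\gamma=\gamma'c$
and $\beta=c\beta''$, and $\pm(\delta\gamma'',\beta'\alpha)$ when
$\gamma=c\gamma''$ and $\beta=\beta'c$. Each of them is closed or zero.
\item Suppose that $Q$ is not a single loop. Let $u$ be a primitive isolated
representative, and let $v=u^j$ and $w=u^k$ be even. Then
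\[
 [\cycle v,\cycle w]=0,\quad [s(v),\cycle w]=\pm k\cycle{vw},\quad
 [s(v),s(w)]=\pm(k-j)\,s(vw).
\]
If $|w|\geq3$ and $z$ lies outside $K_Q\oplus K(u)$, then
$[\cycle w,z]=[s(w),z]=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The maps $F^*$ and $G^*$ induce inverse isomorphisms in cohomology, so the
first claim follows from Lemma~\ref{lemma:circle}. Part (i) is a special
case.

In (ii) the pairs are closed by observation (a) in the proof of
Theorem~\ref{thm:cap}. As $|\gamma|,|\beta|\geq2$, only the two listed
splicings are possible. Each resulting pair has the leftmost letters of one
of $p$, $q$ and the rightmost letters of the other, so it is closed.

In (iii), a term of $\cycle v$ has no splicing with a term of $\cycle w$,
which gives the first equality. The next two follow from it by (i),
Theorem~\ref{thm:cup} and the Poisson identity, since
$s(w)=\theta_c\cycle w$ with $c=\rt(u)$.

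For the last claim we take $u$ complete and put $x=\cycle w$. Then
$z\circ x=0$. The first component of every term of $x\circ z$ has length at
least $|w|-1\geq2$ and contains an arrow of $u$. By
Lemma~\ref{lemma:isolated}(ii), the class $[x,z]$ lies in the cohomology of
$K(u)$, on which multiplication by $x$ is injective. But $x\smile z=0$ and
$[x,x]=0$, so the Poisson identity gives $x\smile[x,z]=0$. Hence $[x,z]=0$.
It follows that $[\theta_cx,z]$ is a multiple of $z\smile x$, which is zero.
\end{proof}

\begin{remark}
The brackets in (ii) can be non-zero even when $Q$ is acyclic. Let $Q$
consist of a path $gch$, a path $a_1a_2$ parallel to $gc$ and a path $d_1d_2$
parallel to $ch$. Take $\deg=0$ and $\Gamma_2=\{gc,gd_1,d_1d_2\}$. Then
\[
 [(gc,a_1a_2),(d_1d_2,ch)]=-(gd_1d_2,a_1a_2h).
\]
All three pairs are closed cores, so this is a non-zero bracket of two
classes of degree $2$.
\end{remark}

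\subsection{The shifted Hochschild cohomology as a Lie algebra}

Fix an arrow $c$ and one of the two kinds of pure cycles. The cycles of that
kind with leftmost letter $c$, together with the empty word, form a monoid
$M$. It is free on those of its elements that contain $c$ exactly once. We
say that the cycles of the given kind \newterm{branch} if, for some $c$, this
monoid has at least two free generators. Equivalently, two different
primitive circuits of that kind share an arrow. This never happens in a
gentle algebra.

Let $M^+$ be the set of non-empty $w\in M$ with
$(-1)^{|w|}=(-1)^{\deg w}=1$ in $\kk$. For $w\in M^+$ we define a closed pair
up to sign by $\xi(w)=-(wc,c)$ in the complete case and $\xi(w)=(c,wc)$ in
the cocomplete case, and we extend $\xi$ linearly. For $v\in M$ let $\iota_v$
be the insertion operator on $\kk M$,
\[
 \iota_v(w)=\sum_{w=w_1w_2,\ w_1,w_2\in M}w_1vw_2 .
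\]

\begin{proposition}\label{prop:insertion}
The classes $\xi(w)$ with $w\in M^+$ are linearly independent in $\HH^*(A)$,
and
\[
 [\xi(v),\xi(w)]=\xi\bigl(\iota_v(w)-\iota_w(v)\bigr).
\]
The map $\xi(v)\mapsto\iota_v$ is a representation of the Lie algebra that
they span.
\end{proposition}

\begin{proof}
Independence can be checked in one block $K_w$, with $w=c_1\cdots c_l$. The
cocycles in question are there the $\pm s_i$ with $c_i=c$ and $0\leq i<r$. If
$w$ is isolated there is just one, and its class is non-zero because $w$ is
even.

Let $w$ be non-isolated, and suppose that a combination of these $s_i$ equals
$d\sum_i\mu_i\eta_ip_i$. By \eqref{eq:circle}, we have $\mu_i=0$ if
$X_i^\circ\neq\varnothing$, and $\mu_i=\pm\mu_{i-1}$ if $c_i\neq c$, with
indices modulo $r$. Let $i<i'$ be consecutive positions of $c$. If
$X_i^\circ,\dots,X_{i'-1}^\circ$ were all empty, the cycle
$c_i\cdots c_{i'-1}$ would be isolated, and then so would $w$. Hence
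$\mu_i=\dots=\mu_{i'-1}=0$. All the $\mu_i$ therefore vanish.

The formula for the bracket is \eqref{eq:splice}. Indeed, the occurrences of
$c$ in $wc$ correspond to the factorizations of $w$ in $M$, and the signs are
trivial on $M^+$. Finally, $\iota_v\iota_w-\iota_{\iota_v(w)}$ is the
operator that inserts $v$ and $w$ in two different gaps of a word. It is
symmetric in $v$ and $w$, which proves the last claim.
\end{proof}

The positive Witt algebra has basis $L_1,L_2,\dots$ and bracket
$[L_j,L_k]=(k-j)L_{j+k}$. For graded gentle algebras these relations appear
in \cite{Op}. We say that $\HH^*(A)$ has \newterm{polynomial growth} if the
number of basis elements of type $(m,n)$ with $m+n\leq N$ is bounded by a
polynomial in $N$.

\begin{theorem}\label{thm:lie}
Let $A$ be a graded quadratic monomial algebra.
\begin{enumerate}
\item If there is no pure cycle, $\HH^*(A)$ is finite dimensional. Otherwise
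it contains the positive Witt algebra.
\item If neither the complete nor the cocomplete cycles branch, $\HH^*(A)$
has polynomial growth and contains no free Lie algebra on two generators.
\item If the cycles of either kind branch, $\HH^*(A)$ contains a free Lie
algebra on two generators.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Without pure cycles, $\Gamma$ and $\cB$ are finite. Otherwise let $u$ be
a free generator of some $M$. Put $\nu=1$ if $\kk$ has characteristic $2$,
and $\nu=2$ if not. As $\iota_{u^j}(u^k)=(k+1)u^{j+k}$, the classes
$L_j=\nu^{-1}\xi(u^{\nu j})$ satisfy the Witt relations.

(ii) We count paths as in Ufnarovskii's criterion \cite{Uf}. Cut a path in
$\Gamma$ or $\cB$ after the last occurrence of its leftmost letter, and
repeat with what remains. This writes it as
$u_1^{k_1}c_1\cdots u_j^{k_j}c_j$. The arrows $c_i$ are distinct, and $u_i$
is the only free generator, if there is one, of the monoid of $c_i$. So the
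number of pairs of total length at most $N$ is polynomially bounded. By
\eqref{eq:splice}, the bracket of elements of types $(m,n)$ and $(m',n')$ has
type $(m+m'-1,n+n'-1)$. Hence finitely generated Lie subalgebras grow
polynomially, whereas a free Lie algebra on two generators grows
exponentially.

(iii) Let $x$ and $y$ be different free generators of some $M$. Put $v_1=yxy$
and $v_2=yyx$, so that $xv_1$ and $xv_2$ belong to $M^+$. Call the largest
$k$ such that a word of $M$ begins with $x^k$ its height. Let $x^kw$ have
height $k$. Inserting $xv_i$ immediately after $x^k$ gives $x^{k+1}v_iw$, of
height $k+1$. Inserting it anywhere else gives a word of height at most $k$.
By induction,
\[
 \iota_{xv_{i_1}}\cdots\iota_{xv_{i_n}}(1)
 =x^nv_{i_1}\cdots v_{i_n}+\text{words of smaller height}.
\]
These leading words are pairwise different. So $\iota_{xv_1}$ and
$\iota_{xv_2}$ freely generate a free associative algebra, and therefore a
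free Lie algebra under the commutator. By Proposition~\ref{prop:insertion},
the classes $\xi(xv_1)$ and $\xi(xv_2)$ satisfy no non-trivial Lie relation.
\end{proof}

In \cite[Chapter~4]{CSSS} it is asked whether the dimensions of the
Hochschild homology spaces of a finite dimensional quadratic monomial algebra
are either bounded or of exponential growth. The division into cases used
below is proposed there. What was missing is a supply of different circuits
that satisfy the sign condition.

\begin{corollary}\label{coro:growth}
Let $A$ be finite dimensional. If the complete cycles do not branch, then
$\dim\HH_m(A)\leq2|Q_1|$ for all $m\geq1$, and $\dim\HH^m(A)$ is bounded by a
polynomial in $m$. If they branch, then
\[
 \limsup_m\,(\dim\HH_m(A))^{1/m}>1,\qquad
 \limsup_m\,(\dim\HH^m(A))^{1/m}>1 .
\]
Thus the sequence $(\dim\HH_m(A))_m$ is unbounded if and only if $\HH^*(A)$
contains a free Lie algebra on two generators.
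\end{corollary}

\begin{proof}
There are no cocomplete cycles. Without branching, a complete cycle is
determined by its length and its leftmost letter. The first bound then
follows from Theorem~\ref{thm:homology}. The second follows from
Theorem~\ref{thm:lie}(ii), because $\cB$ is finite.

With branching, let $x$ and $y$ be different free generators of some $M$.
Consider the $\binom{2n+1}{n}$ words with $n$ letters $x$ and $n+1$ letters
$y$. They are complete cycles of length $l_n=n|x|+(n+1)|y|$, and none is
isolated. They are primitive, because a root of an element of $M$ lies in
$M$, and $n$ and $n+1$ are coprime. In particular they are orientable. They
belong to at least $\binom{2n+1}{n}/l_n$ circuits, and each of these
contributes a basis element to $\HH_{l_n}(A)$ and one to $\HH^{l_n+1}(A)$.
The last sentence of the corollary now follows from Theorem~\ref{thm:lie}.
\end{proof}

\begin{thebibliography}{99}

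\bibitem{AK} M. Armenta and B. Keller, \emph{Derived invariance of the
Tamarkin--Tsygan calculus of an algebra}, C. R. Math. Acad. Sci. Paris
\textbf{357} (2019), 236--240.

\bibitem{ALOS} D. Artenstein, J. C. Letz, A. Oswald and A. Solotar,
\emph{The Hochschild cohomology ring of monomial algebras}, arXiv:2312.14699.

\bibitem{Ba} M. J. Bardzell, \emph{The alternating syzygy behavior of
monomial algebras}, J. Algebra \textbf{188} (1997), 69--89.

\bibitem{BSSWW} X. Bian, S. Schroll, A. Solotar, X.-C. Wang and C. Wen,
\emph{Hochschild cohomology of graded skew-gentle algebras: Gerstenhaber
algebra structure and geometric interpretation}, arXiv:2601.05325.

\bibitem{BGMS} R.-O. Buchweitz, E. L. Green, D. Madsen and \O. Solberg,
\emph{Finite Hochschild cohomology without finite global dimension},
arXiv:math/0407108.

\bibitem{Bu} J. C. Bustamante, \emph{The cohomology structure of string
algebras}, arXiv:math/0410123.

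\bibitem{BL} J. C. Bustamante and P. Le Meur, \emph{The Gerstenhaber bracket
and cycles in the module category of a monomial quadratic algebra},
arXiv:1908.08851.

\bibitem{CSSS} C. Chaparro, S. Schroll, A. Solotar and
M. Su\'arez-\'Alvarez, \emph{The Hochschild cohomology and the
Tamarkin--Tsygan calculus of gentle algebras}, arXiv:2311.08003. Published as
\emph{The Hochschild (co)homology of gentle algebras}, J. Algebra
\textbf{708} (2026), 138--231. References are to the arXiv version.

\bibitem{CSZ} X.-W. Chen, D. Shen and G. Zhou, \emph{The
Gorenstein-projective modules over a monomial algebra}, Proc. Roy. Soc.
Edinburgh Sect. A \textbf{148} (2018), 1115--1134; arXiv:1501.02978.

\bibitem{Ci} C. Cibils, \emph{Hochschild cohomology algebra of radical square
zero algebras}, Algebras and Modules II, CMS Conf. Proc. \textbf{24} (1998),
93--101.

\bibitem{DGT} V. Dotsenko, V. G\'elinas and P. Tamaroff, \emph{Finite
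generation for Hochschild cohomology of Gorenstein monomial algebras},
arXiv:1909.00487.

\bibitem{GSS} E. L. Green, N. Snashall and \O. Solberg, \emph{The Hochschild
cohomology ring modulo nilpotence of a monomial algebra},
arXiv:math/0401446.

\bibitem{INT} T. Itagaki, K. Nakamoto and T. Torii, \emph{Hochschild
cohomology of the quadratic monomial algebra $\mathrm N_m$},
arXiv:2403.20074.

\bibitem{OK} D. O'Keeffe, \emph{Quadratic monomial algebras and their
cohomology}, Irish Math. Soc. Bull. \textbf{68} (2011), 39--54.

\bibitem{Op} S. Opper, \emph{Hochschild cohomology of graded gentle algebras
and intrinsic formality}, arXiv:2601.06018.

\bibitem{RR1} M. J. Redondo and L. Rom\'an, \emph{Gerstenhaber algebra
structure on the Hochschild cohomology of quadratic string algebras},
arXiv:1504.02495.

\bibitem{RR2} M. J. Redondo and L. Rom\'an, \emph{Comparison morphisms
between two projective resolutions of monomial algebras}, arXiv:1612.02308.

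\bibitem{SF} S. S\'anchez-Flores, \emph{The Lie module structure on the
Hochschild cohomology groups of monomial algebras with radical square zero},
arXiv:0711.2810.

\bibitem{Sk} E. Sk\"oldberg, \emph{The Hochschild homology of truncated and
quadratic monomial algebras}, J. London Math. Soc. (2) \textbf{59} (1999),
76--86.

\bibitem{Uf} V. A. Ufnarovskii, \emph{A growth criterion for graphs and
algebras defined by words}, Math. Notes \textbf{31} (1982), 238--241.

\end{thebibliography}

\end{document}
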